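\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sI}{\sqrt{-1}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\tu}{\tilde{\mathrm{u}}}
\newcommand{\tl}{\tilde{\overline{\mathrm{u}}}}
\newcommand{\ta}{\tilde{\mathrm{a}}}
\newcommand{\Vf}{V_{\mathrm{fin}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

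\title{A converse theorem for automorphic distributions of real weights
with meromorphic primitive twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Miyazaki's Weil type converse theorem for automorphic
distributions and Maass forms of real weights and level $N$. Apart from
explicit exceptional values of the parameters, it suffices that the twists
by primitive characters satisfy their functional equations as meromorphic
functions, with no condition on their poles or growth, and the untwisted
series may have finitely many arbitrary poles. As moduli one can take any
primes which generate $(\bZ/N\bZ)^\times/\{\pm1\}$ and avoid a set with
$O(x^{1-\eta})$ elements up to $x$. No Euler product is assumed.
\end{abstract}

\section{Introduction}

This paper weakens the hypotheses of the Weil type converse theorem of
Miyazaki \cite[Theorem 2.18]{Mi}. We begin with his result. Let $N>1$, and
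let $v$ be a multiplier system of real weight on $\Gamma_0(N)$. An
automorphic distribution with multiplier $v$ has Fourier coefficients
$\alpha$ at the cusp $\infty$ and $\hat\alpha$ at the cusp $0$. Miyazaki
proves that two sequences of polynomial growth arise in this way if their
Dirichlet series and the twists of these series satisfy the expected
functional equations. He requires the following.
\begin{enumerate}
\item[(a)] All characters modulo each prime in a set $P$ are used,
including the principal one.
\item[(b)] Every series, twisted or not, has finite order in vertical strips
and has poles only of a prescribed kind.
\item[(c)] The set $P$ meets every reduced residue class to every modulus.
\end{enumerate}

Theorem \ref{thm:main} improves on all three points at once. First, only
primitive characters are used. Second, nothing is assumed about the poles or
the growth of the twisted series. They need only continue meromorphically
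along one horizontal strip. The untwisted series must have finite order, but
may have finitely many arbitrary poles. Third, $P$ may be any set of primes
outside an exceptional set which depends only on $N$ and has $O(x^{1-\eta})$
elements up to $x$. We obtain automorphy under the matrices of $\Gamma_0(N)$
whose diagonal entries lie, modulo $N$, in the group generated by $-1$ and
$P$. This group cannot be enlarged. In particular one prime gives
$\Gamma_1(N)$, and one prime can give $\Gamma_0(N)$ when
$(\bZ/N\bZ)^\times/\{\pm1\}$ is cyclic. For certain parameters at which the
principal series has a finite-dimensional constituent the statement is
modified. The Eisenstein series $E_2$ and Eichler integrals show that some
modification is needed.

We compare this with earlier work. Weil \cite{We} used primitive characters
for holomorphic forms of integral weight. Imprimitive characters appear in
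Diamantis--Goldfeld \cite{DG} and in \cite{MSSU,Mi}. They were avoided for
Maass forms of weight $0$ by Neururer--Oliver \cite{NO}, and of weight $1$ by
Bedert--Cooper--Oliver--Zhang \cite{BCOZ}. Twists with arbitrary poles were
allowed by Booker--Krishnamurthy \cite{BK} for holomorphic forms, and in
\cite{NO} and Hochfilzer--Oliver \cite{HO} for weight $0$. These theorems
with poles use infinitely many moduli, and those of \cite{NO,HO} need
coefficients $O(n^\sigma)$ with $\sigma<1$. A single prime modulus was shown
to suffice by Diaconu--Perelli--Zaharescu \cite{DPZ}, assuming an Euler
product and entire twists. Their result is extended to Maass forms in
\cite{BCOZ}, where the question of allowing poles is raised. Bettin et al.\
\cite{BBB} obtain a set of such primes of density one, and replace the Euler
product by functional equations for the principal characters of all moduli
prime to $N$. For recent progress with an Euler product and no twists, see
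Booker--Lee--Zubrilina \cite{BLZ}. As far as we know, our theorem is new even
in integral weight.

Our method is as follows. The untwisted functional equation concerns the
group $H$ generated by $\mat1101$ and $\mat10N1$. For most primes $q$, a
given coset $\gamma H$ with the right residue modulo $N$ contains several
matrices with lower right entry $q$. These coincidences give linear relations
among translates of the distributions which measure the failure of
automorphy. Proposition \ref{prop:indep} shows that such a relation forces
the Mellin transforms to have finitely many poles and polynomial growth. The
rest of the proof compares singularities at rational points. Comparing
additive twists at equivalent cusps by an asymptotic expansion is an idea of
Conrey--Ghosh \cite{CG} and Booker \cite{Bo}, developed in \cite{BK,NO}.
Producing the entry $q$ by congruences comes from \cite{DPZ,BBB}.

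We do not prove that the exceptional set of primes is finite. This would
imply the case of prime $q$ in \cite[Conjecture 3.1]{BBB}, which predicts
that the matrices of $\Gamma_0(N)$ with upper left entry $q$ generate a group
containing $\Gamma_1(N)$ for all large $q$ prime to $N$. Small moduli do not
suffice in general, by Steiner \cite{St}.

\subsection*{Notation}

We put $e(x)=e^{2\pi\sI x}$ and $\cF(f)(y)=\int f(x)e(xy)\,dx$. Throughout,
$N>1$, $\Gamma=\Gamma_0(N)$, $\mu\in\bR$, $\nu\in\bC$ and
$\kappa\in\mu+2\bZ$. We write $\widetilde G$ for the universal cover of
$SL(2,\bR)$, and $\tu(t)$, $\tl(t)$, $\ta(y)$ for the one-parameter subgroups
lifting $\ru(t)=\mat1t01$, $\mat10t1$ and $\mat{\sqrt y}00{1/\sqrt y}$. We put
\[
U=\mat1101,\qquad W=\mat10N1,\qquad
j(x)=e^{\sgn(x)\pi\sI\mu/2}|x|^{2\nu-1}\quad(x\in\bR^\times).
\]
The group and the monoid generated by $U$ and $W$ are denoted by $H$ and
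$H_+$. Finally, $(s)_m=s(s+1)\cdots(s+m-1)$.

\section{Main results}

This section contains the definitions and the statements. The proofs occupy
\S\S\ref{sec:prep}--\ref{sec:proof}.

\subsection{Distributions on principal series representations}

Let $V=I^{-\infty}_{\mu,\nu}$ be the continuous dual of the smooth principal
series representation $(\rho,I^\infty_{\mu,\nu})$ of $\widetilde G$, with the
action $gX=X\circ\rho(g^{-1})$. We use the following description from
\cite[Lemma 2.3 and Proposition 2.4]{Mi}. Each $X\in V$ gives a distribution
$T^X$ on $\bR$. There is an involution $X\mapsto X_\infty$, which is a scalar
multiple of the action of a lift of $\mat0{-1}10$. The map
$X\mapsto(T^X,T^{X_\infty})$ identifies $V$ with the space of pairs of
distributions satisfying
\[
T^X(f)=T^{X_\infty}(f_\infty)\qquad(f\in C_0^\infty(\bR^\times)),
\]
where $f_\infty(x)=e^{-\sgn(x)\pi\sI\mu/2}|x|^{-2\nu-1}f(-1/x)$. In terms of
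generalized functions, $T^X(x)=j(x)T^{X_\infty}(-1/x)$ on $\bR^\times$.
Moreover,
\begin{equation}\label{eq:action}
\begin{aligned}
T^{\tu(t)X}(f)&=T^X(f(\cdot+t)),&(\tl(t)X)_\infty&=\tu(-t)X_\infty,\\
T^{\ta(y)X}(f)&=y^{\nu+1/2}T^X(f(y\,\cdot)),&(\ta(y)X)_\infty&=\ta(1/y)X_\infty.
\end{aligned}
\end{equation}

The function $j$ is a constant multiple of an integral power of $x$ exactly
when
\begin{equation}\label{eq:integral}
2\nu\in\bZ\quad\text{and}\quad\mu+2\nu-1\in2\bZ.
\end{equation}
If (\ref{eq:integral}) holds and $2\nu>0$, let $\Vf$ be the subrepresentation
consisting of those $X$ for which $T^X$ and $T^{X_\infty}$ are polynomials of
degree less than $2\nu$. Otherwise put $\Vf=0$. We call $(\mu,\nu)$
\emph{regular} unless (\ref{eq:integral}) holds with $2\nu=-1$ or $2\nu>0$.
Thus $(\mu,\nu)$ is regular whenever $\mu\notin\bZ$ or $|\re(\nu)|<1/2$, and
$\Vf=0$ in the regular case.

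Let $v$ be a multiplier system on $\Gamma$ of weight $\kappa$, and let
$\tilde\chi_v$ be the corresponding character of the inverse image of
$\Gamma$ in $\widetilde G$, as in \cite{Mi}. The formula
$\gamma*X=\tilde\chi_v(\tilde\gamma)\,\tilde\gamma X$ does not depend on the
lift $\tilde\gamma$. It defines an action of $\Gamma/\{\pm1\}$ on $V$, whose
fixed vectors are the automorphic distributions.

\subsection{Dirichlet series and their twists}

For a shifted lattice $L\subset\bR$, let $\gM(L)$ be the space of functions of
polynomial growth on $L$. For $\alpha\in\gM(L)$ put
$T_\alpha(f)=\sum_l\alpha(l)\cF(f)(l)$ and, for $\re(s)\gg0$,
\begin{gather*}
\xi_\pm(\alpha;s)=\sum_{\pm l>0}\alpha(l)|l|^{-s},\\
Y(\alpha;s)=\frac{\Gamma(s)}{(2\pi)^s}
\begin{pmatrix}e^{\pi\sI s/2}&e^{-\pi\sI s/2}\\
e^{-\pi\sI s/2}&e^{\pi\sI s/2}\end{pmatrix}
\begin{pmatrix}\xi_+(\alpha;s)\\ \xi_-(\alpha;s)\end{pmatrix}.
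\end{gather*}
The functional equation of \cite{Mi} for a pair $(\alpha_1,\alpha_2)$ reads
\begin{equation}\label{eq:FE}
Y(\alpha_1;s)=\Sigma_\mu Y(\alpha_2;1-2\nu-s),\qquad
\Sigma_\mu=\begin{pmatrix}0&e^{\pi\sI\mu/2}\\e^{-\pi\sI\mu/2}&0\end{pmatrix}.
\end{equation}
We say that it \emph{holds along} an open horizontal strip if the left side
continues meromorphically to that strip and agrees there with the right side
for $\re(s)\ll0$.

From now on $L=u+\bZ$ and $\hat L=N^{-1}(\hat u+\bZ)$, where $v(U)=e(u)$,
$v(W^{-1})=e(\hat u)$ and $0\le u,\hat u<1$. Let $\alpha\in\gM(L)$ and
$\hat\alpha\in\gM(\hat L)$. Let $q\nmid N$ be a prime. For $0<b<q$ choose
$\gamma_b=\mat{a}{b}{Nc}{q}\in\Gamma$. For a character $\psi$ modulo $q$ put
\begin{align*}
\alpha_\psi(l)&=\alpha(l)\sum_b\psi(b)e\bigl((l-u)b/q\bigr)&&(l\in L),\\
\hat\alpha_\psi(q^{-2}l)&=q^{2\nu-1}\hat\alpha(l)\sum_b\psi(b)v(\gamma_b)
e\bigl((Nlc-ub)/q\bigr)&&(l\in\hat L).
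\end{align*}
These are the twists $\alpha_\psi$ and $\hat\alpha_{\psi,v}$ of \cite{Mi}. We
consider two conditions.
\begin{description}
\item[{\normalfont[A]}] The series $\xi_\pm(\alpha;s)$ continue
meromorphically to $\bC$ with finitely many poles. In each vertical strip
they are $O(\exp|s|^C)$ as $|s|\to\infty$, for some $C$. The equation
(\ref{eq:FE}) holds for $(\alpha,\hat\alpha)$.
\item[{\normalfont[B]$_q$}] There is a horizontal strip along which
(\ref{eq:FE}) holds for $(\alpha_\psi,\hat\alpha_\psi)$, for every primitive
character $\psi$ modulo $q$.
\end{description}

\subsection{Admissible primes}\label{subsec:adm}

Fix generators $g_1,\dots,g_m$ of $\Gamma_1(N)$, and put $g_0=1$. For each
$a\in(\bZ/N\bZ)^\times$ fix $\delta_a\in\Gamma$ with lower right entry
congruent to $a$. Every coset $\gamma H\subset\Gamma$ contains a matrix with
positive bottom row: multiply on the right by a power of $W$ and then by a
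power of $U$. Choose such a matrix in each of the cosets
\[
\delta_ag_iH,\qquad W\delta_ag_iH\qquad(0\le i\le m),
\]
and let $R_a$ be the resulting finite set. We call a prime $q>N$, with residue
$a$ modulo $N$, \emph{admissible} if the following hold.
\begin{description}
\item[{\normalfont[P1]}] Some matrix in $UWUH_+$ has upper right entry $q$.
\item[{\normalfont[P2]}] For each $\gamma\in R_a$ and $i\in\{1,2,3\}$, some
matrix in $\gamma W^iUWUH_+$ has lower right entry $q$.
\end{description}

\begin{prop}\label{prop:adm}
(i) There is $\eta=\eta(N)>0$ such that only $O_N(x^{1-\eta})$ primes
$q\le x$ are not admissible.

(ii) Every reduced residue class modulo $N$ contains a reduced residue class,
to a larger modulus, in which all large primes are admissible.
\end{prop}

This is proved in \S\ref{sec:sieve}.

\subsection{The converse theorem}

For a set $P$ of primes not dividing $N$, let $\Gamma_P$ be the group of
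matrices in $\Gamma$ whose lower right entry lies in the subgroup of
$(\bZ/N\bZ)^\times$ generated by $-1$ and $P$.

\begin{thm}\label{thm:main}
Let $P$ be a non-empty set of admissible primes. Let $\alpha\in\gM(L)$ and
$\hat\alpha\in\gM(\hat L)$ satisfy {\normalfont[B]$_q$} for all $q\in P$.

(i) Assume {\normalfont[A]}, and let $(\mu,\nu)$ be regular. Then there is
$\lambda\in V$ with $\gamma*\lambda=\lambda$ for all $\gamma\in\Gamma_P$, such
that $T^\lambda-T_\alpha$ and $T^{\lambda_\infty}-T_{\hat\alpha}$ are constant
functions.

(ii) Let $(\mu,\nu)$ be arbitrary. Let $\lambda\in V$ be fixed by $H$, with
$T^\lambda=T_\alpha$ and $T^{\lambda_\infty}=T_{\hat\alpha}$. Then
$\gamma*\lambda-\lambda\in\Vf$ for all $\gamma\in\Gamma_P$.
\end{thm}

The hypothesis on $\lambda$ in (ii) is what the untwisted condition [W1-2] of
\cite{Mi} provides, by \cite[Theorem 2.10]{Mi}. By Proposition
\ref{prop:adm} (ii), a set of primes as in (c) contains admissible primes in
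every reduced class modulo $N$. Hence, when $\Vf=0$, part (ii) contains
\cite[Theorem 2.18 (ii)]{Mi}.

The Poisson transform $\mathcal P_{\nu,\kappa}$ takes automorphic
distributions to Maass forms \cite[Proposition 2.16]{Mi}, so we obtain the
following.

\begin{cor}
In Theorem \ref{thm:main} (i), suppose that $P$ generates
$(\bZ/N\bZ)^\times/\{\pm1\}$. Then $\mathcal P_{\nu,\kappa}(\lambda)$ is a
Maass form for $\Gamma_0(N)$ of weight $\kappa$, with multiplier system $v$
and eigenvalue $\frac14-\nu^2$.
\end{cor}

\begin{rem}
The group $\Gamma_P$ cannot be enlarged in general. If $\chi$ is a character
modulo $N$ which is trivial on $-1$ and on $P$, then every automorphic
distribution with multiplier $v\chi$ satisfies the hypotheses for $v$.

Nor can regularity simply be dropped. Take $v=1$ and $\mu=0$. For $\nu=-1/2$,
the transformation law of $E_2$ gives [A] and [B]$_q$ with
$\xi_+=\zeta(s)\zeta(s-1)$ and $\xi_-=0$. Here $Y(\alpha;s)$ has a pole at
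$s=1$, which \cite[Theorem 2.2]{Mi} excludes for automorphic distributions.
For $\nu=1/2$, let $\lambda$ be the boundary value of the Eichler integral of
a non-zero cusp form of weight $2$ on $\Gamma$. It satisfies the hypotheses of
(ii), and the constants $\gamma*\lambda-\lambda$ are the periods of the cusp
form.
\end{rem}

\section{Preparation}\label{sec:prep}

\subsection{Singularities}

We say that $X\in V$ is \emph{smooth at} $r\in\bR$ if $T^X$ is a smooth
function near $r$, and smooth at $\infty$ if $X_\infty$ is smooth at $0$. The
elements of $V$ are the distributional sections of an equivariant line bundle
on $\bR\cup\{\infty\}$. So $gX$ is smooth at $gr$ if and only if $X$ is smooth
at $r$. Put
\[
V_\infty=\{X\in V\mid T^X\text{ is a polynomial}\},\qquad
V_0=\{X\in V\mid X_\infty\in V_\infty\}.
\]
An element of $V_r$ is smooth away from $r$, and $V_r$ contains all elements
supported at $r$. The space $V_\infty$ is stable under $\tu(t)$.

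We call $X$ \emph{elementary} if on each half-line $\pm x>0$ the distribution
$T^X$ is a finite linear combination of functions $|x|^z(\log|x|)^k$ with
$z\in\bC$ and $k\in\bZ_{\ge0}$. The uniqueness of asymptotic expansions gives
\begin{align}
&X\text{ is elementary and smooth at }0\ \Longrightarrow\ X\in V_\infty,
\label{eq:poly}\\
&X\in V_r\text{ is smooth at }r\ \Longrightarrow\ X\in\Vf\qquad(r=0,\infty).
\label{eq:fin}
\end{align}
Indeed, in (\ref{eq:poly}) both finite sums must equal the Taylor series at
$0$. In (\ref{eq:fin}) with $r=\infty$, every monomial of $T^X$ must be a
multiple of $j(x)x^{-i}$ for some $i\ge0$.

\begin{lem}\label{lem:dense}
Let $q>N$ be a prime and $E\in V$. If $\bC E+\Vf$ is stable under $\tu(1/q)$
and $\tl(N)$, then $E\in\Vf$.
\end{lem}
\begin{proof}
We use an elliptic element of infinite order, as in \cite{We,NO}. The
stabilizer of this finite-dimensional space is closed and contains the center
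of $\widetilde G$. Its image in $SL(2,\bR)$ contains $\ru(1/q)W^{-1}$, whose
trace $2-N/q$ is a rational number in $(1,2)$. This element is elliptic of
infinite order, so the image contains a conjugate of $SO(2)$. That subgroup is
maximal and does not contain $W$. Hence the stabilizer is $\widetilde G$.

Since $\widetilde G$ is perfect, it fixes $E$ modulo $\Vf$. Differentiating
$\tu(t)E$ shows that $(T^E)'$ is a polynomial, so $E\in V_\infty$. As $gE-E$
is smooth everywhere for all $g$, the element $E$ is also smooth at $\infty$.
Now apply (\ref{eq:fin}).
\end{proof}

\subsection{Constant terms}

\begin{lem}\label{lem:const}
Let $(\mu,\nu)$ be regular, and let $\Delta\in V$ be elementary. Suppose that
$U*\Delta-\Delta$ is smooth at $\infty$ and that $W*\Delta-\Delta$ is smooth
at $0$. Then $\Delta=e_1-e_2$, where $e_1\in V_\infty$ is fixed by $U$ and
$e_2\in V_0$ is fixed by $W$.
\end{lem}
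\begin{proof}
Let $\phi$ be the function $T^\Delta$ on $\bR^\times$, and put
$\cS=j(x)\bC[x^{-1}]$. On asymptotic expansions at $\pm\infty$, the operator
$\partial=d/dx$ lowers exponents by one, so $\bC[[\partial]]$ acts on them.
This action preserves $j(x)\bC[[x^{-1}]]$. The first hypothesis says that
$(e(u)\exp(-\partial)-1)\phi$ lies in that space. Since
$e(u)\exp(-\partial)-1$ divides $\partial$ in $\bC[[\partial]]$, and $\phi'$
has only finitely many terms, we get $\phi'\in\cS$. The same argument applies
to $\Delta_\infty$. Using $j(x)j(-1/x)=1$, we can write the two conclusions as
\begin{equation}\label{eq:two}
x\phi'\in x\cS,\qquad x\phi'-(2\nu-1)\phi\in x^{-1}\bC[x].
\end{equation}
By regularity, $x\cS\cap x^{-1}\bC[x]$ is zero, except that for $\nu=0$ it may
be spanned by $1$ and $x^{-1}$.

We claim that $\phi\in\bC+\bC j$. If $2\nu=1$, then $\phi'=0$ by
(\ref{eq:two}), and $1$ and $j$ span the locally constant functions because
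$\mu\notin2\bZ$. Let $2\nu\ne1$. Subtracting the two relations in
(\ref{eq:two}) shows that $\phi$ contains no logarithms. Its homogeneous
component of degree $z$ lies in $x\cS$ if $z\ne0$, and in $x^{-1}\bC[x]$ if
$z\ne2\nu-1$. So this component is constant for $z=0$, is a multiple of $j$
for $z=2\nu-1$, and vanishes otherwise. This proves the claim.

Some element $X\in V$ has $T^X=1$, by \cite[Proposition 2.7]{Mi}. Hence
$\Delta$ differs from an element of $V_\infty+V_0$ by an element supported on
$\{0,\infty\}$. Thus $\Delta=e_1-e_2$ with $e_1\in V_\infty$ and $e_2\in V_0$.
The element $U*e_1-e_1$ of $V_\infty$ is smooth at $\infty$, so it is zero by
(\ref{eq:fin}). Likewise $W*e_2=e_2$.
\end{proof}

\section{Mellin transforms}

\subsection{The two Mellin transforms of a distribution}

A meromorphic function on a vertical strip, a half-plane or $\bC$ is called
\emph{tame} if in each closed substrip of finite width it has finitely many
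poles and at most polynomial growth as $|\mathrm{Im}(s)|\to\infty$. The tame
functions form a vector space over $\bC(s)$.

Fix $\theta\in C^\infty(\bR_{>0})$ equal to $0$ near $0$ and to $1$ near
$\infty$. For $X\in V$ and $\varepsilon=\pm1$ put
\begin{align*}
M_\varepsilon(X;s)&=T^X\bigl(\mathbf 1_{\varepsilon x>0}\,
\theta(|x|)|x|^{-s}\bigr)&&(\re(s)\gg0),\\
M^*_\varepsilon(X;s)&=T^X\bigl(\mathbf 1_{\varepsilon x>0}\,
(1-\theta(|x|))|x|^{-s}\bigr)&&(\re(s)\ll0).
\end{align*}
To make sense of this, note that $X$ has some finite order $k$. In the
indicated ranges, the test functions vanish to order greater than $k$ at $0$
and $\infty$ in the two charts. They are therefore $C^k$-limits of elements of
$C_0^\infty(\bR^\times)$. So $M_\varepsilon$ and $M^*_\varepsilon$ are defined,
holomorphic and tame in their half-planes, and they depend only on the
restriction of $T^X$ to $\bR^\times$. A change of $\theta$ adds the same tame
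entire function to $M_\varepsilon$ and to $-M_\varepsilon^*$.

For an open horizontal strip $\Omega$, let $\cN_\Omega$ be the space of
$X\in V$ such that, for both signs, $M_\varepsilon(X;s)$ continues
meromorphically to $\Omega$ and equals $-M^*_\varepsilon(X;s)$ there for
$\re(s)\ll0$. We index the two entries of a column vector by
$\varepsilon=1,-1$.

\begin{lem}\label{lem:FE}
Let $\alpha_1,\alpha_2$ have polynomial growth on shifted lattices. Let
$X\in V$ satisfy $T^X(f)=T_{\alpha_1}(f)-T_{\alpha_2}(f_\infty)$ for
$f\in C_0^\infty(\bR^\times)$. Then there are tame functions $h_\varepsilon$
on $\bC$ such that
\begin{align*}
M_\varepsilon(X;s)&=h_\varepsilon(s)-[\Sigma_\mu Y(\alpha_2;s-2\nu)]_\varepsilon,\\
-M^*_\varepsilon(X;s)&=h_\varepsilon(s)-[Y(\alpha_1;1-s)]_\varepsilon.
\end{align*}
In particular, $X\in\cN_\Omega$ if and only if (\ref{eq:FE}) holds along
$1-\Omega$.
\end{lem}
\begin{proof}
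Put $k_l(s)=\int_0^\infty\theta(x)x^{-s}e(\varepsilon lx)\,dx$. The function
$k_0$ is tame on $\bC$. For $l\ne0$, integration by parts shows that $k_l$ is
entire and is $O((1+|s|)^K|l|^{-K})$ in any vertical strip, for all large $K$.
Hence $M_\varepsilon(T_{\alpha_1};s)=\sum_l\alpha_1(l)k_l(s)$ is tame on
$\bC$. For $\re(s)<1$ and $l\ne0$ we have
\[
\int_0^\infty(1-\theta(x))x^{-s}e(\varepsilon lx)\,dx
=\frac{\Gamma(1-s)e^{\sgn(\varepsilon l)\pi\sI(1-s)/2}}{(2\pi|l|)^{1-s}}-k_l(s).
\]
For $l=0$ the integral is $-k_0(s)$. Summation over $l$ gives
\[
M^*_\varepsilon(T_{\alpha_1};s)=[Y(\alpha_1;1-s)]_\varepsilon
-M_\varepsilon(T_{\alpha_1};s).
\]
The map $f\mapsto f_\infty$ sends
$\mathbf 1_{\varepsilon x>0}\,\varphi(|x|)|x|^{-s}$ to
\[
e^{\varepsilon\pi\sI\mu/2}\,\mathbf 1_{-\varepsilon x>0}\,
\varphi(1/|x|)|x|^{-(2\nu+1-s)}.
\]
Put $T'(f)=T_{\alpha_2}(f_\infty)$, and apply the computation above to
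$\alpha_2$ with the cutoff $1-\theta(1/x)$. It shows that
$M^*_\varepsilon(T';s)$ is tame on $\bC$ and that
$M_\varepsilon(T';s)=[\Sigma_\mu Y(\alpha_2;s-2\nu)]_\varepsilon
-M^*_\varepsilon(T';s)$. Take
$h_\varepsilon(s)=M_\varepsilon(T_{\alpha_1};s)+M^*_\varepsilon(T';s)$.
\end{proof}

\begin{lem}\label{lem:elem}
Let $X\in\cN_\Omega$. If both functions $M_\varepsilon(X;s)$ extend to tame
functions on $\bC$, then $X$ is elementary.
\end{lem}
\begin{proof}
The extension equals $-M^*_\varepsilon$ on a left half-plane, so it has
finitely many poles. Let $f\in C_0^\infty(\bR^\times)$ be supported in
$\varepsilon x>0$, and put $\Phi(s)=\int_0^\infty f(\varepsilon x)x^{s-1}dx$.
This function is entire and decays rapidly in vertical strips. Write
$f=\theta f+(1-\theta)f$. Insert the Mellin inversion formula for $f$, on a
line far to the right in the first term and far to the left in the second.
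This gives
\[
T^X(f)=\frac1{2\pi\sI}\Bigl(\int_{\re(s)\gg0}-\int_{\re(s)\ll0}\Bigr)
\Phi(s)M_\varepsilon(X;s)\,ds.
\]
By the residue theorem, this is a fixed finite linear combination of the
numbers $\Phi^{(k)}(z)=\int_0^\infty f(\varepsilon x)x^{z-1}(\log x)^kdx$.
\end{proof}

\subsection{Independence of translates}

The next proposition replaces all hypotheses on the poles and the growth of
the twisted series.

\begin{prop}\label{prop:indep}
Let $X_1,\dots,X_k\in\cN_\Omega$, and let $\tau_1,\dots,\tau_k$ be distinct
real numbers. If $X=\sum_i\tu(\tau_i)X_i$ is smooth at $\infty$, then every
$X_i$ is elementary. If $X=0$, then every $X_i$ lies in $V_\infty$.
\end{prop}
\begin{proof}
After translating $X$ we may assume that all $\tau_i\ne0$. We show that
$M_i(s)=M_1(X_i;s)$ extends to a tame function on $\bC$. The case
$\varepsilon=-1$ is the same with $-\tau_i$ in place of $\tau_i$. Choose
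$\theta$ supported far to the right. Let all $M_i$ be defined for
$\re(s)>\sigma_0$, and all $M^*_1(X_i;s)$ for $\re(s)<\sigma_1$.

For large $x$ we have $T^X(x)=j(x)r(1/x)$ with $r$ smooth at $0$. By Taylor's
formula for $r$, the function
\[
M_1(X;s)=\sum_iT^{X_i}\bigl(\theta(x+\tau_i)(x+\tau_i)^{-s}\bigr)
\]
is tame on $\bC$. Replacing $\theta(x+\tau_i)$ by $\theta(x)$ changes the
right side by a tame entire function. Next,
\[
(x+\tau)^{-s}=\sum_{n<J}\binom{-s}{n}\tau^nx^{-s-n}+x^{-s-J}r_J(1/x,s).
\]
Here $r_J(y,s)$ is smooth near $y=0$ and entire in $s$, and its
$y$-derivatives grow polynomially in vertical strips. Consequently, with
$\sigma_0$ large and independent of $J$,
\begin{equation}\label{eq:shift}
\sum_i\sum_{n<J}\binom{-s}{n}\tau_i^nM_i(s+n)
\end{equation}
extends to a tame function on $\re(s)>\sigma_0-J$. By analytic continuation,
this extension equals (\ref{eq:shift}) on the part of $\Omega$ in that
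half-plane.

Let $B$ be the strip $\sigma_1-2<\re(s)<\sigma_1$. Let $\cT$ be the
$\bC(s)$-vector space of meromorphic functions on $B\cap\Omega$ which extend
to tame functions on $B$. Choose $m_0\ge1$ with $\sigma_1-2+m_0>\sigma_0$.
Then $M_i(s+m)\in\cT$ for $m>m_0$. The same holds for $m\le0$, because
$X_i\in\cN_\Omega$. For $n\ge0$, replace $s$ by $s-n$ in (\ref{eq:shift}), and
take $J$ large. We obtain
\[
\sum_i\sum_{m=1}^{m_0}\binom{n-s}{n+m}\tau_i^{n+m}M_i(s+m)\in\cT.
\]
The binomial coefficient equals $(-1)^m(1-s)_n(s)_m/(n+m)!$. Dividing by
$(1-s)_n$ gives
\begin{equation}\label{eq:system}
\sum_{i,m}\frac{\tau_i^n}{(n+m)!}\,Z_{i,m}\in\cT\qquad(n\ge0),
\end{equation}
where $Z_{i,m}=(-\tau_i)^m(s)_mM_i(s+m)$. The sequences
$n\mapsto\tau_i^n/(n+m)!$ are linearly independent. Indeed, multiplication by
$(n+m_0)!$ turns them into $\tau_i^n$ times a polynomial in $n$ of degree
$m_0-m$. So finitely many of the relations (\ref{eq:system}) form a system
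with an invertible constant matrix. Hence $M_i(s+m)\in\cT$ for all $m\in\bZ$.

The strips $B+m$ overlap and cover $\bC$, and the extensions agree on the
overlaps by the identity theorem. Thus $M_i$ is tame on $\bC$, and $X_i$ is
elementary by Lemma \ref{lem:elem}. In particular, $\tu(\tau_i)X_i$ is smooth
on $\bR\smallsetminus\{\tau_i\}$. If $X=0$, it must be smooth at $\tau_i$ as
well, and (\ref{eq:poly}) gives $X_i\in V_\infty$.
\end{proof}

\section{Admissible primes}\label{sec:sieve}

In this section we prove Proposition \ref{prop:adm}. For thin groups with
critical exponent close to $1$, statements like the next lemma are due to
Bourgain--Kontorovich \cite{BoKo} and Zhang \cite{Zh}. We use only the growth
forced by parabolic elements, as in Beardon \cite{Be}, together with two
standard results.

The first is the large sieve \cite[\S7.4]{IK}. A set of integers in $[1,X]$
which omits $\omega(p)<p$ classes modulo each prime $p\le Q$ has at most
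$(X+Q^2)/\sum_{p\le Q}\omega(p)p^{-1}$ elements. The second is the bound
\begin{equation}\label{eq:linnik}
\pi(Q;k,a)\gg_\epsilon\frac{Q}{k^{1+\epsilon}\log Q}\qquad
(\gcd(a,k)=1,\ k^8\le Q,\ Q\text{ large})
\end{equation}
for the number of primes $p\le Q$ with $p\equiv a\bmod k$. This is
\cite[Theorem 3]{Ma} for large $k$, and it follows from the prime number
theorem in progressions for bounded $k$.

\begin{lem}\label{lem:sieve}
Let $x_0,y_0$ be coprime positive integers, and put $g=\gcd(x_0,N)$. There is
$\eta=\eta(N)>0$ such that all but $O(X^{1-\eta})$ positive integers $n\le X$
with $n\equiv y_0\bmod g$ occur as second entries of row vectors in
$(x_0,y_0)H_+$.
\end{lem}
\begin{proof}
We have $(x,y)U=(x,x+y)$ and $(x,y)W=(x+Ny,y)$. So every vector $(x,y)$ of the
orbit satisfies $\gcd(x,y)=1$, $\gcd(x,N)=g$ and $y\equiv y_0\bmod g$. In
particular, $x/g$ is prime to $Ny/g$. Let $p>N$ be a prime with $p\ge x/g$ and
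$p\equiv x/g\bmod Ny/g$. Then $(gp,y)$ lies in the orbit. Hence
\begin{equation}\label{eq:occurs}
\text{every $n\ge y$ with $n\equiv y_0\bmod g$ and $n\equiv y\bmod p$ occurs.}
\end{equation}

We now count vectors. Applying $U$, we may assume that $x_0<y_0$. Let
$0<x<y$ and $m,m'\ge1$, and put $(x',y')=(x,y)W^mU^{m'}$. Then
$y<x'<y'\le3Nmm'y$. We recover $y$ as the remainder of $y'$ modulo $x'$, and
then $x$ as the remainder of $x'$ modulo $y$. So distinct words in the blocks
$W^mU^{m'}$ give distinct vectors. Since the harmonic series diverges, there
are $M$ and $\vartheta>0$ with
\[
\sum_{m,m'\le M}(3Nmm')^{-1-\vartheta}=1.
\]
Let $Z(R)$ be the number of words in the blocks with $m,m'\le M$ for which
$\prod3Nmm'\le R$. Then $Z(R)\ge1$ for $R\ge1$, and
$Z(R)\ge\sum_{m,m'\le M}Z(R/(3Nmm'))$. By induction,
$Z(R)\ge(R/(3NM^2))^{1+\vartheta}$ for $R\ge1$. The orbit therefore contains
$\gg R^{1+\vartheta}$ vectors with $0<x<y\le R$.

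Take $Q=X^{1/2}$ and $R=Q^{1/9}$. For a prime $p$ with $R<p\le Q$, let
$\omega(p)$ be the number of $y\le R$ for which $(gp,y)$ lies in the orbit.
Two of the vectors just counted which have the same $y$ lead to disjoint sets
of primes, because $x\equiv gp\bmod y$. So (\ref{eq:linnik}) with
$\epsilon=\vartheta/2$ gives
\[
\sum_{R<p\le Q}\frac{\omega(p)}p\ge\frac1Q\sum_{R<p\le Q}\omega(p)
\gg\frac{R^{\vartheta/2}}{\log Q}.
\]
By (\ref{eq:occurs}), the exceptional integers $n>R$ omit $\omega(p)$ classes
modulo $p$. By the large sieve, there are $O(X^{1-\vartheta/36}\log X)$ of
them up to $X$. At most $R=X^{1/18}$ integers remain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
For (i), apply Lemma \ref{lem:sieve} to the top row of $UWU$, where $g=1$, and
to the bottom rows of the finitely many matrices $\gamma W^iUWU$, where $g=N$.
For (ii), fix $a$. For each of the rows $(x,y)$ belonging to $a$, choose a
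prime $p>y$ as in (\ref{eq:occurs}), with different primes for different rows.
The congruences $n\equiv a\bmod N$ and $n\equiv y\bmod p$ define the required
class.
\end{proof}

We shall use admissibility in the following form.

\begin{lem}\label{lem:coinc}
Let $q$ be admissible, with residue $a$ modulo $N$.

(i) Some coset of $H$ in $\Gamma$ contains matrices with second columns
${}^t(b_0,q)$ and ${}^t(b_0+1,q)$, for an integer $b_0$.

(ii) For $\gamma\in R_a$, the upper right entries $b_1,b_2,b_3$ of the three
matrices in {\normalfont[P2]} are distinct modulo $q$.
\end{lem}
\begin{proof}
(i) Let $h=\mat{A}{q}{NC}{D}$ be as in [P1]. Deleting final letters $W$, we
may assume that $h$ ends in $U$. Then $1<A<q$. Since $AD\equiv1\bmod q$ and
$D\equiv1\bmod N$, the number $c=(1-D)/N$ is an integer prime to $q$. Choose
$\gamma=\mat{a_0}{b_0}{Nc}{q}\in\Gamma$. The second column of $\gamma h$ has
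entries $a_0q+b_0D=b_0+1$ and $Ncq+qD=q$.

(ii) The point $b_i/q$ lies in the image of $[1,\infty]$ under $\gamma W^i$.
The intervals $W^i[1,\infty]=[1/(Ni+1),1/(Ni)]$ are disjoint. Since $\gamma$
has positive bottom row, $\gamma[0,\infty]$ is an interval of length less than
$1$. Hence $0<|b_i-b_k|<q$ for $i\ne k$.
\end{proof}

\section{Proof of the converse theorem}\label{sec:proof}

Fix $q\in P$, and let $a$ be its residue modulo $N$.

\subsection{Twists and defects}

Let $\lambda_1,\lambda_2\in V$ satisfy
\begin{equation}\label{eq:lambdas}
T^{\lambda_1}=T_\alpha,\quad U*\lambda_1=\lambda_1,\qquad
T^{(\lambda_2)_\infty}=T_{\hat\alpha},\quad W*\lambda_2=\lambda_2.
\end{equation}
For $\gamma\in\Gamma$ put $E_\gamma=\lambda_1-\gamma*\lambda_2$. Let $S$ be the
operator $e(u/q)\tu(1/q)$ on $V$, so that $S^qX=U*X$. For
$\gamma=\mat{*}{b}{Nc}{q}\in\Gamma$ put
\[
D_b=S^{-b}E_\gamma.
\]
Since $E_{\gamma W}=E_\gamma$ and $E_{U\gamma}=U*E_\gamma$, this depends only
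on $b$ modulo $q$.

\begin{lem}\label{lem:diff}
There is a horizontal strip $\Omega$ such that $D_b-D_{b'}\in\cN_\Omega$ for
all $b,b'$ prime to $q$.
\end{lem}
\begin{proof}
We compute as in the proof of \cite[Lemma 7.10]{Mi}. The character
$\tilde\chi_v$ takes the value $v(\gamma)$ on the lift
$\tu(b/q)\ta(q^{-2})\tl(Nc/q)$ of $\gamma$. So (\ref{eq:action}) gives, for
$f\in C_0^\infty(\bR^\times)$,
\begin{align*}
T^{D_b}(f)={}&\sum_{l\in L}e\bigl((l-u)b/q\bigr)\alpha(l)\cF(f)(l)\\
&-q^{2\nu-1}v(\gamma)\sum_{l\in\hat L}e\bigl((Nlc-ub)/q\bigr)
\hat\alpha(l)\cF(f_\infty)(q^{-2}l).
\end{align*}
Thus $\sum_b\psi(b)D_b$ satisfies the hypothesis of Lemma \ref{lem:FE} for the
pair $(\alpha_\psi,\hat\alpha_\psi)$. By [B]$_q$, there is $\Omega$ such that
this sum lies in $\cN_\Omega$ for every non-principal $\psi$. By the
orthogonality of characters, $D_b-D_{b'}$ is a linear combination of these
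sums.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Take $\lambda_1=\lambda_2=\lambda$. Then $E_{\gamma h}=E_\gamma$ and
$E_{h\gamma}=h*E_\gamma$ for $h\in H$.

\emph{Step 1: the defects agree modulo $V_\infty$.}
Lemma \ref{lem:coinc} (i) gives $D_{b_0+1}=S^{-1}D_{b_0}$. Let
$\gamma\in R_a$. Among the three integers in Lemma \ref{lem:coinc} (ii), we
can choose $b,b'$ with $k=b-b'\ge2$. Then $E_\gamma=S^bD_b=S^{b'}D_{b'}$, so
$D_{b'}=S^kD_b$. Expanding the identity
\[
(1-S^k)(D_{b_0+1}-S^{-1}D_{b_0})-(1-S^{-1})(D_{b'}-S^kD_b)=0,
\]
we find
\begin{multline*}
(D_{b_0+1}-D_{b'})-S^{-1}(D_{b_0}-D_{b'})\\
-S^k(D_{b_0+1}-D_b)+S^{k-1}(D_{b_0}-D_b)=0.
\end{multline*}
The exponents $0,-1,k,k-1$ are distinct. By Lemma \ref{lem:diff} and
Proposition \ref{prop:indep}, all four differences lie in $V_\infty$. So
$D_b\equiv D_{b_0}\equiv S^{-1}D_{b_0}$ modulo $V_\infty$. It follows that
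\begin{equation}\label{eq:congr}
SD_{b_0}\equiv D_{b_0},\qquad E_\gamma\equiv D_{b_0}\pmod{V_\infty}
\qquad(\gamma\in R_aH).
\end{equation}

\emph{Step 2: invariance under $\Gamma_1(N)$.}
Put $X=E_{\delta_a}-E_{\delta_ag_i}=\delta_a*(g_i*\lambda-\lambda)$. By
(\ref{eq:congr}) and the definition of $R_a$, both $X$ and $W*X$ lie in
$V_\infty$. The latter is smooth at $W\infty=1/N$, so $X$ is smooth at
$\infty$. By (\ref{eq:fin}), $X\in\Vf$. Hence $\Gamma_1(N)$ fixes $\lambda$
modulo $\Vf$.

\emph{Step 3: invariance under $\delta_a$.}
Put $E=E_{\delta_a}$. Since $\Gamma_1(N)$ is normal in $\Gamma$, it fixes $E$
modulo $\Vf$. By (\ref{eq:congr}), $X=SE-E$ lies in $V_\infty$. Let
$g=W^{q^2}$. Both $g$ and
\[
\ru(-1/q)\,g\,\ru(1/q)=\begin{pmatrix}1-Nq&-N\\Nq^2&1+Nq\end{pmatrix}
\]
belong to $\Gamma_1(N)$. So, modulo $\Vf$, we have $g*E\equiv E$ and
$g*SE\equiv\zeta SE$ for some $\zeta\ne0$. Therefore
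\[
g^2*X-(1+\zeta)\,g*X+\zeta X\in\Vf.
\]
The first two terms are smooth at $\infty$, because neither $g$ nor $g^2$
fixes $\infty$. Hence $X$ is smooth at $\infty$, and $X\in\Vf$. Lemma
\ref{lem:dense} now gives $E\in\Vf$.

The group $\Gamma_P$ is generated by $-1$, by $\Gamma_1(N)$ and by the
matrices $\delta_a$ attached to the primes of $P$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:main} (i)}

The hypotheses do not involve $\alpha(0)$ and $\hat\alpha(0)$, so we set them
equal to $0$. Then \cite[Propositions 2.7 and 2.8]{Mi} provide
$\lambda_1,\lambda_2$ satisfying (\ref{eq:lambdas}). Put
$\Delta=\lambda_1-\lambda_2$. By [A], Stirling's formula and the
Phragm\'en--Lindel\"of theorem, $Y(\alpha;s)$ is tame on $\bC$. So $\Delta$ is
elementary, by Lemmas \ref{lem:FE} and \ref{lem:elem}. We shall verify the
other hypotheses of Lemma \ref{lem:const}.

Fix $\gamma_0\in R_a$. For $i=1,2,3$ let $\gamma_i\in\gamma_0W^iUWUH_+$ be as
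in [P2], with upper right entry $b_i$. Put $F_i=E_{\gamma_i}-E_{\gamma_0}$ and
\[
\Theta=\lambda_2-U*\lambda_2=U*\Delta-\Delta.
\]
The element $\Theta$ is smooth outside $\{0,1,\infty\}$. Write
$\gamma_0^{-1}\gamma_i$ as a word in $U$ and $W$. Since $W$ fixes $\lambda_2$,
telescoping gives
\begin{equation}\label{eq:tele}
F_i=\sum_gg*\Theta,
\end{equation}
where $g=\gamma_0h$ and $h$ runs over the initial segments of this word which
are followed by $U$. The bottom row $(Nc,d)$ of such a matrix $g$ is positive
and satisfies $Nc+d\le q$. The points $g\infty$, $g0$, $g1$ have denominators
$Nc$, $d$, $Nc+d$. So $F_i$ is smooth at $\infty$, and each of its singular
points either lies in $q^{-1}\bZ$ or is a rational number with denominator
less than $q$.

From $S^{b_i}D_{b_i}=E_{\gamma_0}+F_i$ we obtain
\begin{equation}\label{eq:cyc}
\sum_{\mathrm{cyc}}S^{b_1+b_2}(D_{b_1}-D_{b_2})
=\sum_{\mathrm{cyc}}S^{b_3}(F_2-F_1),
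\end{equation}
where the sums run over the cyclic permutations of $1,2,3$. The right side is
smooth at $\infty$. By Lemma \ref{lem:diff} and Proposition \ref{prop:indep},
the three differences on the left are elementary. Hence both sides are smooth
on $\bR\smallsetminus q^{-1}\bZ$.

Put $g=\gamma_0W$, and let $r$ be $g\infty$ or $g1$. Its denominator lies
strictly between $1$ and $q$. Examine (\ref{eq:cyc}) at the point $r+b_3/q$.
For $i=1,2$, the number $r+(b_3-b_i)/q$ is not in $q^{-1}\bZ$, and its
denominator is divisible by $q$ by Lemma \ref{lem:coinc} (ii). So the terms
with $S^{b_1}$ and $S^{b_2}$ on the right are smooth at $r+b_3/q$. Therefore
$F_2-F_1$ is smooth at $r$.

By (\ref{eq:tele}), the singular points of $F_2$ lie in
$g\bigl(\{0\}\cup W[1,\infty]\bigr)$. Those of $F_1-g*\Theta-gUW*\Theta$ lie in
$gUW[1,\infty]$. Since $W[1,\infty]=[1/(N+1),1/N]$, neither set contains $r$.
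Thus
\[
\Theta+UW*\Theta=U*\Delta-\Delta+UWU*\Delta-UW*\Delta
\]
is smooth at $\infty$ and at $1$. At $\infty$ the last two terms are smooth, so
$U*\Delta-\Delta$ is smooth at $\infty$. At $1$ the two middle terms are
smooth, so $\Delta-W*\Delta$ is smooth at $U^{-1}1=0$.

Lemma \ref{lem:const} gives $\Delta=e_1-e_2$. The element
$\l\lambda=\lambda_1-e_1=\lambda_2-e_2$ is fixed by $H$. The polynomials
$T^{e_1}$ and $T^{(e_2)_\infty}$ are invariant, up to a scalar, under a
non-zero translation. So they are constant, and they vanish when $0\notin L$
and $0\notin\hat L$, respectively. Thus the Fourier coefficients of $\lambda$
and $\lambda_\infty$ agree with $\alpha$ and $\hat\alpha$ away from $0$. Since
$\Vf=0$, part (ii) applied to $\lambda$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Be} A.~F. Beardon, The exponent of convergence of Poincar\'e series,
Proc. London Math. Soc. (3) 18 (1968).
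\bibitem{BCOZ} B. Bedert, G. Cooper, T. Oliver and P. Zhang, Twisting moduli
for $GL(2)$, arXiv:2003.02557.
\bibitem{BBB} S. Bettin, J.~W. Bober, A.~R. Booker, B. Conrey, M. Lee,
G. Molteni, T. Oliver, D.~J. Platt and R.~S. Steiner, A conjectural extension
of Hecke's converse theorem, Ramanujan J. 47 (2018); arXiv:1704.02570.
\bibitem{Bo} A.~R. Booker, Poles of Artin $L$-functions and the strong Artin
conjecture, Ann. of Math. 158 (2003).
\bibitem{BK} A.~R. Booker and M. Krishnamurthy, Weil's converse theorem with
poles, Int. Math. Res. Not. (2014).
\bibitem{BLZ} A.~R. Booker, M. Lee and N. Zubrilina, Towards a twistless
converse theorem, arXiv:2611.07921.
\bibitem{BoKo} J. Bourgain and A. Kontorovich, On representations of integers
in thin subgroups of $SL(2,\bZ)$, Geom. Funct. Anal. 20 (2010).
\bibitem{CG} J.~B. Conrey and A. Ghosh, Simple zeros of the Ramanujan
$\tau$-Dirichlet series, Invent. Math. 94 (1988).
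\bibitem{DPZ} A. Diaconu, A. Perelli and A. Zaharescu, A note on $GL_2$
converse theorems, C. R. Math. Acad. Sci. Paris 334 (2002).
\bibitem{DG} N. Diamantis and D. Goldfeld, A converse theorem for double
Dirichlet series, Amer. J. Math. 133 (2011).
\bibitem{HO} L. Hochfilzer and T. Oliver, Ratios of Artin $L$-functions,
arXiv:1910.02821.
\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math.
Soc., 2004.
\bibitem{Ma} J. Maynard, On the Brun--Titchmarsh theorem, Acta Arith. 157
(2013); arXiv:1201.1777.
\bibitem{Mi} T. Miyazaki, Automorphic pairs of distributions on $\bR$, and
Maass forms of real weights, arXiv:2002.11285.
\bibitem{MSSU} T. Miyazaki, F. Sato, K. Sugiyama and T. Ueno, Converse
theorems for automorphic distributions and Maass forms of level $N$, Res.
Number Theory 6 (2020).
\bibitem{NO} M. Neururer and T. Oliver, Weil's converse theorem for Maass
forms and cancellation of zeros, arXiv:1809.06586.
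\bibitem{St} R.~S. Steiner, Near counterexamples to Weil's converse theorem,
arXiv:1606.06923.
\bibitem{We} A. Weil, \"Uber die Bestimmung Dirichletscher Reihen durch
Funktionalgleichungen, Math. Ann. 168 (1967).
\bibitem{Zh} X. Zhang, On representation of integers from thin subgroups of
$SL(2,\bZ)$ with parabolics, arXiv:1610.00770.
\end{thebibliography}

\end{document}
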